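\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\epi}{\operatorname{epi}}

\title{Self-dual sets up to a translation: a short proof via Young's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V.~Milman asked whether convex bodies with $K+T=K^\circ+T^\circ$ must be polar
to each other. Segal showed that they need not be, by finding for every $s\ne0$
two solutions of $K^\circ=K-s$ in $\R^n$, $n\ge2$. We give a short proof of his
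theorem. A projective map turns the equation into $f=a^2f^*$, where $f^*$ is the
Legendre transform, and Young's inequality supplies a continuum of solutions.
We also shorten the proof of the positive answer for polytopes.
\end{abstract}

\section{Introduction}
We write $\Kn$ for the class of compact convex subsets of $\R^n$ having the
origin as an interior point. The \emph{polar} of a set $A\subset\R^n$ is the
closed convex set
\[
  A^\circ=\{y\in\R^n:\ip{x}{y}\le1\text{ for all }x\in A\}.
\]
It does not change when $A$ is replaced by its closure, and it is bounded when
$0$ is interior to $A$. On $\Kn$ polarity is an involution, and the support
function $h_{K^\circ}$ equals the gauge $p_K$ of $K$ (see \cite{schneider}).

Polarity and its functional counterpart, the Legendre transform
\[
  f^*(z)=\sup_{z'}\bigl(\ip{z}{z'}-f(z')\bigr),
\]
are essentially determined by the way they reverse order
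\cite{BS,AM}. V.~Milman asked whether polar pairs can also be recognized from
the equation
\begin{equation}\label{eq:main}
  K+T=K^\circ+T^\circ,
\end{equation}
which holds whenever $K=T^\circ$. Segal \cite{segal} proved that this is so for
polytopes and false in general. The purpose of this note is to give simpler
proofs of his results. The first two are stated here in a slightly stronger
form: in \cite{segal}, both bodies in Theorem~\ref{thm:polytopes} are
polytopes, and Theorem~\ref{thm:main} asserts the existence of two bodies.

\begin{theorem}\label{thm:polytopes}
Suppose that $K,T\in\Kn$ satisfy \eqref{eq:main} and that at least one of them
is a polytope. Then $K=T^\circ$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every nonzero $s\in\R^n$, there is a continuum of
distinct bodies $K\in\Kn$ with
\[
  K^\circ=K-s.
\]
\end{theorem}

As observed in \cite{segal}, any two distinct such bodies $K_1,K_2$ answer
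Milman's question. For $K=K_1$ and $T=K_2^\circ$, both sides of \eqref{eq:main}
equal $K_1+K_2-s$, while $T^\circ=K_2\ne K$.

Segal constructs an infinite polygon inscribed in a circle, finds its polar by
examining the normal cones at its edges, vertices and accumulation points, and
then passes to a body of revolution. We work directly in $\R^n$ and never
examine the boundary of the body. One identity shows that, in suitable
projective coordinates, the map $K\mapsto K^\circ+s$ is $f\mapsto a^2f^*$,
where $a-a^{-1}=|s|$. Fixed points of the latter map are obtained by
integrating any increasing homeomorphism $h$ of $[0,\infty)$ with
$h(h(r))=a^2r$.

The ingredients have a history. It is classical that the Legendre transform is
a projective form of polarity. Artstein-Avidan \cite{artstein} recently used
such a correspondence between epigraphs and bodies in a slab, and our map is a
variant that incorporates the translation. The equation $f=\tau f^*$ is among
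those studied by Iusem, Reem and Reich \cite[Theorem~3.1]{IRR}. They found its
quadratic solution and proved, in finite dimensions, that it is the only $C^2$
one. Building an iterative square root interval by interval is a standard
device (see \cite[Chapter~11]{KCG}).

Segal also settled a second question of Milman.

\begin{question}
Does the sum $K+K^\circ$ determine the unordered pair $\{K,K^\circ\}$?
\end{question}

His negative answer follows from the same change of coordinates.

\begin{theorem}\label{thm:second}
For every $n\ge2$ there are $K,T\in\Kn$ with $K+K^\circ=T+T^\circ$ and
$K\notin\{T,T^\circ\}$.
\end{theorem}

\section{Polytopes}
We follow the ascent argument of \cite{segal}, but use the Euclidean norm as
the increasing quantity. This removes the need for auxiliary estimates.

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
Put $L=T^\circ$, so that $K$ or $L$ is a polytope. Taking support functions in
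\eqref{eq:main} gives
\[
  h_L-h_K=p_L-p_K,
\]
a relation symmetric in $K$ and $L$. If $x\in K\setminus L$, then
$p_L(x)>1\ge p_K(x)$, and so $h_L(x)>h_K(x)\ge|x|^2$. An extreme point $y$ of
$L$ with $\ip{x}{y}=h_L(x)$ therefore satisfies $y\notin K$ and $|y|>|x|$. The
same holds with $K$ and $L$ interchanged.

If $K\ne L$, start at a point lying in just one of them and repeat this step.
The points obtained have strictly increasing norms and are alternately extreme
in $K$ and in $L$. Then neither body is a polytope, a contradiction.
\end{proof}

\section{Counterexample for general bodies}\label{sec:general}
Write $\R^n=\R\times\R^{n-1}$. Polarity commutes with rotations, so we may
assume that
\[
  s=(a-a^{-1},0),\qquad a>1.
\]

\subsection{From functions to bodies}
For $w>-1$ and $z\in\R^{n-1}$ let
\[
  P(w,z)=\frac{\bigl(aw-a^{-1},\ \sqrt{1+a^2}\,z\bigr)}{1+w},
  \qquad\text{so that}\qquad
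  P(w,z)-s=\frac{\bigl(a^{-1}w-a,\ \sqrt{1+a^2}\,z\bigr)}{1+w}.
\]
The first coordinate of $P$ increases from $-\infty$ to $a$ as $w$ runs over
$(-1,\infty)$. Hence $P$ is a homeomorphism of $\{w>-1\}$ onto the half-space
$U=\{x:x_1<a\}$. Multiplying out, we get
\begin{equation}\label{eq:key}
  1-\ip{P(w,z)-s}{P(w',z')}
  =\frac{(1+a^2)\bigl(a^{-2}w+w'-\ip{z}{z'}\bigr)}{(1+w)(1+w')}.
\end{equation}

Let $\mathcal F$ be the set of continuous functions $f:\R^{n-1}\to[0,\infty)$
with $f(0)=0$. For $f\in\mathcal F$ put
\[
  \epi f=\{(w,z):w\ge f(z)\},\qquad K_f=\overline{P(\epi f)}.
\]
Since $\epi f$ is closed, $K_f\cap U=P(\epi f)$, so different functions give
different sets. Since $(a^{-2},0)$ is interior to $\epi f$, the origin
$0=P(a^{-2},0)$ is interior to $K_f$.

\begin{proposition}\label{prop:polar}
If $f,g\in\mathcal F$ and $g=a^2f^*$, then $K_f^\circ+s=K_g$ and $K_g\in\Kn$.
\end{proposition}

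\begin{proof}
The set $L=K_f^\circ+s$ is convex, and it is compact because $0$ is interior to
$K_f$. By \eqref{eq:key},
\[
  P(w,z)\in L
  \iff a^{-2}w\ge\ip{z}{z'}-w'\ \text{ for all }(w',z')\in\epi f
  \iff w\ge a^2f^*(z).
\]
Thus $L\cap U=P(\epi g)$, and in particular $0\in L$.

The point $(a,0)=\lim_{w\to\infty}P(w,0)$ belongs to $K_f$. So every $x\in L$
satisfies $a(x_1-a+a^{-1})\le1$, that is, $x_1\le a$. It follows that
$tx\in L\cap U$ for $0\le t<1$. Therefore $L=\overline{L\cap U}=K_g$. We
already know that $0$ is interior to $K_g$, so $K_g\in\Kn$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition~\ref{prop:polar}, it suffices to find a continuum of functions
$f\in\mathcal F$ with $f=a^2f^*$. We use Young's inequality
\cite[Theorem~156]{HLP}: if $h$ is an increasing homeomorphism of $[0,\infty)$,
then
\[
  r\rho\le\int_0^r h+\int_0^\rho h^{-1}\qquad(r,\rho\ge0),
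\]
with equality when $\rho=h(r)$.

Fix $b\in(1,a^2)$ and consider the increasing sequence
\[
  \dots,\ a^{-2},\ a^{-2}b,\ 1,\ b,\ a^2,\ a^2b,\ a^4,\ \dots
\]
Let $h$ be the increasing homeomorphism of $[0,\infty)$ that sends each term to
the next one and is affine between consecutive terms. Then $h\circ h$ is also
affine between consecutive terms, and it multiplies each term by $a^2$. Hence
$h(h(r))=a^2r$ for all $r\ge0$, or equivalently $h^{-1}=a^{-2}h$. Define
$f_b\in\mathcal F$ by
\[
  f_b(z)=\int_0^{|z|}h.
\]
Young's inequality and its equality case give
\[
  f_b^*(z)=\sup_{r\ge0}\left(r|z|-\int_0^r h\right)
  =\int_0^{|z|}h^{-1}=a^{-2}f_b(z).
\]
The radial derivative of $f_b$ at $|z|=1$ is $h(1)=b$, so the functions $f_b$,
$1<b<a^2$, are distinct. \qed

\begin{remark}
For $b=a$ we have $f_b(z)=a|z|^2/2$, and the corresponding body is the
ellipsoid
\[
  \left\{(x_1,x'):\frac{(x_1-|s|/2)^2}{R^2}+\frac{|x'|^2}{R}\le1\right\},
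  \qquad R=\sqrt{1+|s|^2/4}.
\]
As $b\downarrow1$, the function $h$ degenerates to a step function. The limit
of $f_b$ is piecewise linear in $|z|$, with corners at $|z|=a^{2k}$,
$k\in\mathbb Z$, where its value is $|z|^2/(1+a^{-2})$. By \eqref{eq:key}, $P$
maps these corners into the sphere $\ip{x-s}{x}=1$. For $n=2$ this limit is one
of Segal's infinite polygons.
\end{remark}

\section{Proof of Theorem \ref{thm:second}}
As in \cite{segal}, we use two bodies that are interchanged by
$K\mapsto K^\circ+s$. Fix any $a>1$ and keep the notation of
Section~\ref{sec:general}. The functions $f(z)=|z|^2/2$ and $g(z)=a^2|z|^2/2$
satisfy $g=a^2f^*$ and $f=a^2g^*$. By Proposition~\ref{prop:polar}, the sets
$K=K_f$ and $T=K_g$ belong to $\Kn$, and
\[
  K^\circ=T-s,\qquad T^\circ=K-s.
\]
So $K+K^\circ$ and $T+T^\circ$ both equal $K+T-s$. Finally, $K\ne T$ because
$f\ne g$, and $K\ne K-s=T^\circ$ because $K$ is bounded and $s\ne0$. \qed

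\end{document}
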